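\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\NN{{\mathcal N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Universal completeness at the critical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a uniformly discrete set $\Lambda\subset\R$ such that, for $1\le p<\infty$ and every set $S$ of finite measure, the system $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$ is complete in $L^p(S)$ if and only if $|S|\le1$. Bertolini, Florit-Simon, Liehr and Taylor recently obtained completeness for $|S|<1$. We show that their frequency sets fail on certain sets of measure one, and that a shift of phase removes the failure. More generally, every simple quasicrystal in $\R^d$ or $\Z^d$ of density $D$ gives a complete system when $|S|<D$ and an incomplete one when $|S|>D$. It gives a complete system for all $S$ with $|S|=D$ exactly when it is not centrally symmetric.
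\end{abstract}

\maketitle

\section{Introduction and results}

By the Fourier uniqueness theorem, the exponentials with integer frequencies are complete in $L^2$ of an interval precisely when its length is at most one. This criterion breaks down for disconnected sets, as $[0,\varepsilon]\cup[1,1+\varepsilon]$ shows. We look for frequency sets for which it stays correct on all measurable sets.

Write $E(\Lambda)=\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$ and $\hat f(\lambda)=\int f(x)e^{-2\pi i\lambda x}\,dx$. A set $\Lambda$ is \emph{uniformly discrete} if the distances between its points are bounded below. It has \emph{uniform density} $D$ if $\#(\Lambda\cap[x,x+r])/r\to D$ as $r\to\infty$, uniformly in $x$. We put
\[
 \NN(\Lambda,S)=\{f\in L^1(S):\hat f(\lambda)=0\text{ for all }\lambda\in\Lambda\}.
\]
Let $|S|<\infty$. By duality, if $\NN(\Lambda,S)=\{0\}$, then $E(\Lambda)$ is complete in every $L^p(S)$, $1\le p<\infty$. If $\NN(\Lambda,S)$ contains a nonzero bounded function, then $E(\Lambda)$ is complete in none of these spaces.

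\subsection{Completeness on families of sets}
Landau \cite{Landau1964} found perturbations of $\Z$ that give complete systems on certain sets of arbitrarily large measure. Olevskii and Ulanovskii \cite{OU2008} found perturbations that work for all bounded sets with $|S|<1$, and asked in \cite{OU2017} whether boundedness can be dropped. Bertolini, Florit-Simon, Liehr and Taylor answered this question. Below, $\{t\}$ is the fractional part of $t$.

\begin{theoremA}[{\cite[Theorem 1.1]{BFLT}}]
Let $\alpha\notin\Q$, $\beta\in\Q$, $0<|\beta|<\frac12$, and $\Lambda=\{n+\beta\{n\alpha\}:n\in\Z\}$. Then $\NN(\Lambda,S)=\{0\}$ whenever $|S|<1$.
\end{theoremA}

Theorem A leaves two questions open. Can one reach $|S|=1$, the case of the Fourier uniqueness theorem itself? And does Landau's phenomenon occur for these sets when $|S|>1$? Our first result answers both.

\begin{theorem}\label{thm:real}
Let $\alpha,\beta,\theta\in\R$ with $\beta\ne0$, and assume that $\alpha$ and $\alpha+1/\beta$ are irrational. The set
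\[
 \Lambda=\{n+\beta\{n\alpha+\theta\}:n\in\Z\}
\]
is uniformly discrete and has uniform density one. Let $1\le p<\infty$, and let $S\subset\R$ denote a set of finite measure.
\begin{enumerate}[(i)]
\item If $2\theta\notin\Z+\alpha\Z$, then
\[
 E(\Lambda)\text{ is complete in }L^p(S)\iff\NN(\Lambda,S)=\{0\}\iff|S|\le1 .
\]
\item If $2\theta\in\Z+\alpha\Z$, then $E(\Lambda)$ is complete in $L^p(S)$ for $|S|<1$ and incomplete for $|S|>1$. For every $\varepsilon>0$ it is also incomplete for some $S\subset[0,1+\varepsilon]$ with $|S|=1$.
\end{enumerate}
\end{theorem}

The sets of Theorem A have $\theta=0$, so none of them reaches the endpoint. A set that does is
\[
 \Lambda=\bigl\{n+\tfrac13\{n\sqrt2+\tfrac14\}:n\in\Z\bigr\}.
\]
By Kadec's theorem it also gives a Riesz basis of $L^2(0,1)$, so no frequency can be removed from it.

The irrationality assumptions are necessary. If either fails, then $\Lambda$ lies in finitely many cosets of a group $c\Z$. A suitable finite combination of translates of a short bump function then belongs to $\NN(\Lambda,S)$, with $|S|$ as small as we wish.

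\subsection{Integer frequencies}
For $S\subset[0,1]$ one can ask that $\Lambda\subset\Z$. Universal sets of density $v$ for all $|S|<v$ were obtained in \cite{OU2008} for $v=1-1/m$, and in \cite[Theorem 1.3]{BFLT} for every $v$. For $v=\frac12$, the case $|S|=v$ is covered in \cite{OU2008}. We obtain the endpoint and the converse for every density.

\begin{theorem}\label{thm:integer}
Let $\alpha\notin\Q$, $0<v<1$, $\theta\in\R$, $1\le p<\infty$, and
\[
 \Lambda=\{n\in\Z:\{n\alpha+\theta\}<v\}.
\]
If $v-2\theta\notin\Z+\alpha\Z$, then for measurable $S\subset[0,1]$ the system $E(\Lambda)$ is complete in $L^p(S)$ if and only if $|S|\le v$. If $v-2\theta\in\Z+\alpha\Z$, it is incomplete for some $S\subset[0,1]$ with $|S|=v$.
\end{theorem}

The sets in \cite[Theorem 1.3]{BFLT} correspond to $\theta=v$. They therefore reach the endpoint exactly when $v\notin\Z+\alpha\Z$.

\subsection{Simple quasicrystals}
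Both theorems are instances of one result, valid in all dimensions. Let $I$ be an interval with endpoints $a<b$, each of which may or may not belong to $I$, and put $\ell=b-a$. We consider two settings. In both, elements of $\Gamma$ are written $\gamma=(\gamma_1,\gamma_2)$ with $\gamma_2\in\R$.
\begin{enumerate}[(a)]
\item $G=\R^d$, and $\Gamma\subset\R^d\times\R$ is a lattice such that $\{\gamma_1:\gamma\in\Gamma\}$ is dense in $\R^d$ and $\gamma\mapsto\gamma_2$ is injective. We put $\kappa=1/\det\Gamma$.
\item $G=\T^d=\R^d/\Z^d$, $\ell<1$, and $\Gamma=\{(n,n\cdot\alpha+m):n\in\Z^d,\ m\in\Z\}$, where $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$. We put $\kappa=1$.
\end{enumerate}
The associated \emph{simple quasicrystal} is
\[
 \Lambda=\Lambda(\Gamma,I)=\{\gamma_1:\gamma\in\Gamma,\ \gamma_2\in I\}.
\]
It is uniformly discrete, with uniform density $D=\kappa\ell$; see \cite{MM2010,GL2018}. Put $\Gamma_2=\{\gamma_2:\gamma\in\Gamma\}$. We call $\Lambda$ \emph{symmetric} if $a+b\in\Gamma_2$. This means that $\Lambda(\Gamma,(a,b))$ is invariant under reflection in a point. Only countably many translates of $I$ give a symmetric set.

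\begin{theorem}\label{thm:main}
Let $\Lambda$ be a simple quasicrystal of density $D$, and let $S\subset G$ be measurable.
\begin{enumerate}[(i)]
\item If $|S|<D$, then $\NN(\Lambda,S)=\{0\}$.
\item If $|S|=D$, then $\dim\NN(\Lambda,S)\le1$. If moreover $\Lambda$ is not symmetric, then $\NN(\Lambda,S)=\{0\}$.
\item If $|S|>D$, then $\NN(\Lambda,S)$ contains a nonzero bounded function.
\item If $\Lambda$ is symmetric, then every bounded Jordan measurable set $B\subset G$ with $|B|>D$ contains a set $S$ with $|S|=D$ for which $\NN(\Lambda,S)$ contains a nonzero bounded function.
\end{enumerate}
\end{theorem}

Matei and Meyer \cite{MM2009,MM2010} proved stable sampling on simple quasicrystals for compact $S$ with $|S|<D$. The corresponding interpolation theorem gives incompleteness in $L^2(S)$ for Jordan measurable $S$ with $|S|>D$. At the critical measure, Kozma and Lev \cite{KL2011} and Grepstad and Lev \cite{GL2018} obtained Riesz bases for special sets $S$ when $\ell\in\Gamma_2$; see \cite{EvV} for frames at this density. Their condition concerns the length of $I$, while ours concerns its position. For particular lattices, (i) is proved in \cite{BFLT}. As far as we know, (ii), (iv), and (iii) for general measurable sets are new.

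Our starting point is the duality of Matei and Meyer, which turns an element of $\NN(\Lambda,S)$ into a family of measures on $\R$ with a spectral gap. The proof of (i) follows the idea of \cite{BFLT}, combining Jensen's formula for a meromorphic function with the ergodic theorem. For (ii) we count sign changes instead of poles and study the case of equality. Part (iii) rests on a dimension count in the spirit of \cite{Rieffel,NO2012}. Part (iv) is an explicit construction. One of its lemmas conflicts with a published theorem of Tanaka \cite{Tanaka} on Hardy spaces, as we explain in Section~\ref{sec:helson}. Parts (i)--(iii) do not use that lemma.

\subsection*{Usage of large language models}
This paper was written by a large language model. Unlike those of \cite{BFLT}, its proofs have not been formally verified.

\section{Quasicrystals and spectral gaps}\label{sec:flow}

In this section we set up the duality and deduce Theorems~\ref{thm:real} and~\ref{thm:integer} from Theorem~\ref{thm:main}. Sets and functions on $G$ are taken to be Borel.

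\subsection{A flow on a torus}
Let
\[
 \Gamma^*=\{(x,s)\in G\times\R:\gamma_1\cdot x+\gamma_2s\in\Z\text{ for all }\gamma\in\Gamma\},
\]
and let $X=(G\times\R)/\Gamma^*$. This is a torus of volume $\kappa$, and $d\omega$ denotes its Haar probability measure. Its characters are $\chi_\gamma(x,s)=e^{2\pi i(\gamma_1\cdot x+\gamma_2s)}$, $\gamma\in\Gamma$. We call $\gamma_2$ the \emph{frequency} of $\chi_\gamma$. The frequencies of $F\in L^1(X)$ are the numbers $\gamma_2$ with $\hat F(\gamma)=\int_XF\overline{\chi_\gamma}\,d\omega\ne0$.

Define $T_t(x,s)=(x,s+t)$. Distinct characters have distinct frequencies, and $\Gamma_2$ is dense in $\R$. Hence the flow $T_t$ is uniquely ergodic and has no periodic orbits.

No nonzero element of $\Gamma^*$ has the form $(x,0)$, so we may identify $G$ with the image of $G\times\{0\}$ in $X$. For $S\subset G$ and $\omega\in X$, let
\[
 A_\omega(S)=\{t\in\R:T_t\omega\in S\}.
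\]
If $T_t\omega=x$ and $T_{t'}\omega=x'$, then $(x-x',t'-t)\in\Gamma^*$. Since $\Gamma^*$ is discrete, for bounded $S$ the sets $A_\omega(S)$ are uniformly discrete, uniformly in $\omega$. Since there are no periodic orbits, their separation tends to infinity as the diameter of $S$ tends to zero.

Unfolding the sum over $\Gamma^*$ gives, for nonnegative or integrable $H$,
\begin{equation}\label{eq:unfold}
 \int_X\sum_{t\in A_\omega(G)}H(T_t\omega,t)\,d\omega=\frac1\kappa\int_G\int_\R H(x,t)\,dt\,dx .
\end{equation}
In particular, almost every orbit avoids a given null subset of $G$, and an invariant null subset of $X$ meets $G$ in a null set.

Let $g\in L^1(G)$. Birkhoff's theorem, applied to the sum of $g(T_t\omega)$ over $t\in A_\omega(G)\cap[0,1)$, gives
\begin{equation}\label{eq:ergodic}
 \lim_{R\to\infty}\frac1{2R}\sum_{t\in A_\omega(G),\,|t|\le R}g(T_t\omega)=\frac1\kappa\int_Gg\,dx
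 \quad\text{for a.e. }\omega .
\end{equation}
If $B$ is bounded and Jordan measurable, Weyl's equidistribution theorem shows that $A_\omega(B)$ has uniform density $|B|/\kappa$, uniformly in $\omega$.

\subsection{A Fourier series identity}
To $f\in L^1(G)$ we attach the measures
\[
 \mu_\omega=\sum_{t\in A_\omega(G)}f(T_t\omega)\,\delta_t .
\]
By \eqref{eq:unfold}, $\int(1+t^2)^{-1}d|\mu_\omega|<\infty$ for almost every $\omega$. Write $\check\varphi(\xi)=\hat\varphi(-\xi)$.

\begin{lemma}\label{lem:duality}
For a Schwartz function $\varphi$ on $\R$, the function $F_\varphi(\omega)=\int\varphi\,d\mu_\omega$ belongs to $L^1(X)$, and
\[
 \hat F_\varphi(\gamma)=\kappa^{-1}\hat f(\gamma_1)\,\check\varphi(\gamma_2),\qquad\gamma\in\Gamma .
\]
\end{lemma}

\begin{proof}
If $T_t\omega=x$, then $\overline{\chi_\gamma(\omega)}=e^{-2\pi i\gamma_1\cdot x}e^{2\pi i\gamma_2t}$. Apply \eqref{eq:unfold}.
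\end{proof}

\subsection{Proof of Theorems~\ref{thm:real} and~\ref{thm:integer}}
For $\alpha,\beta\in\R^d$, consider the lattice
\[
 \Gamma=\{(n+\beta(n\cdot\alpha+m),\,n\cdot\alpha+m):n\in\Z^d,\ m\in\Z\}.
\]
It has determinant one, and
\[
 \Gamma^*=\{(j-k\alpha,\,k(1+\alpha\cdot\beta)-j\cdot\beta):j\in\Z^d,\ k\in\Z\}.
\]
By Kronecker's theorem, we are in setting (a) exactly when each of the families $1,\alpha_1,\dots,\alpha_d$ and $1+\alpha\cdot\beta,\beta_1,\dots,\beta_d$ is independent over $\Q$. For $d=1$ these are the hypotheses of Theorem~\ref{thm:real}. With $I=[-\theta,1-\theta)$ we have $a+b=1-2\theta$ and
\[
 \{n+\beta\{n\cdot\alpha+\theta\}:n\in\Z^d\}=\Lambda(\Gamma,I)+\theta\beta .
\]
Translating $\Lambda$ only modulates the elements of $\NN(\Lambda,S)$. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:real}, together with its $d$-dimensional version. Theorem~\ref{thm:integer} is setting (b) with $d=1$, $I=[-\theta,v-\theta)$ and $B=\T$. \qed

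\section{Completeness up to the critical measure}

In this section we prove parts (i) and (ii) of Theorem~\ref{thm:main}. A real measure with a spectral gap must change sign often. We apply this to all real projections of a modulation of $\mu_\omega$. At the critical measure there are only just enough atoms, so every projection must alternate in sign. This forces all the masses onto one line through the origin, and the direction of that line gives an eigenfunction of the flow.

\subsection{An auxiliary lemma}
Say that a measure $\nu$ has the \emph{gap} $(-r,r)$ if $\int\varphi\,d\nu=0$ for every Schwartz function $\varphi$ with $\check\varphi$ supported in $(-r,r)$. The following estimate goes back to Krein and Levin; see \cite[Appendix II]{Levin} and \cite[Section 2]{EN2004}. We include a proof.

\begin{lemma}\label{lem:signs}
Let $(t_j)_{j\in\Z}$ be strictly increasing with $|t_j|\to\infty$, and let $m_j\in\R\setminus\{0\}$ satisfy $\sum|m_j|/(1+t_j^2)<\infty$. Assume that $\nu=\sum m_j\delta_{t_j}$ has the gap $(-r,r)$. Let $s(u)$ be the number of $j$ with $t_j,t_{j+1}\in[-u,u]$ and $m_jm_{j+1}<0$. Then
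\[
 \liminf_{R\to\infty}\frac1R\int_1^R\frac{s(u)}u\,du\ge4r .
\]
\end{lemma}

\begin{proof}
Fix $0<r'<r$. Multiply $\nu$ by a strictly positive Schwartz function whose Fourier transform is supported in $(r'-r,r-r')$. We get a finite measure $\nu'$ with the same signs and with $\widehat{\nu'}=0$ on $[-r',r']$. The function $M(z)=\int(t-z)^{-1}d\nu'(t)$ is meromorphic, with simple poles at the $t_j$. For $\im z>0$ it equals $2\pi i\int_{r'}^\infty\widehat{\nu'}(\xi)e^{2\pi i\xi z}d\xi$. Since $M(\bar z)=\overline{M(z)}$, it follows that
\[
 |M(z)|\le\|\nu'\|\,e^{-2\pi r'|\im z|}/|\im z| .
\]
If $m_jm_{j+1}>0$, then $M$ has a zero in $(t_j,t_{j+1})$. Hence the number of poles in $|z|\le u$ exceeds the number of zeros by at most $s(u)+1$. Jensen's formula gives
\[
 \int_1^R\frac{s(u)+1}u\,du\ge-\frac1{2\pi}\int_0^{2\pi}\log|M(Re^{i\phi})|\,d\phi-C\ge4r'R-C' .
\]
Divide by $R$, and let $R\to\infty$ and then $r'\to r$.
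\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i) and (ii)}
Let $f\in L^1(G)$ with $\hat f=0$ on $\Lambda$, and suppose that $S_f=\{f\ne0\}$ has positive finite measure. Put $c=(a+b)/2$, $r=\ell/2$, and
\[
 d\nu_\omega(t)=e^{-2\pi ict}\,d\mu_\omega(t).
\]
By Lemma~\ref{lem:duality}, $F_\varphi=0$ almost everywhere whenever $\check\varphi$ is supported in $(a,b)$. Using a countable dense family of such $\varphi$, we see that $\nu_\omega$ has the gap $(-r,r)$ for almost every $\omega$. By \eqref{eq:ergodic}, for almost every $\omega$ the set $A_\omega(S_f)$ is a two-sided sequence $(t_j)$ without finite accumulation points. Write $\nu_\omega=\sum m_j\delta_{t_j}$.

For almost every $x\in S_f$, let $\tau(x)$ be the least positive element of $A_x(S_f)$, and put
\[
 \Delta(x)=\Bigl|\operatorname{Arg}\frac{e^{-2\pi ic\tau(x)}f(T_{\tau(x)}x)}{f(x)}\Bigr|\in[0,\pi].
\]
Then $\Delta(T_{t_j}\omega)$ is the angle between $m_j$ and $m_{j+1}$.

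\medskip\noindent\textbf{Step 1: Counting sign changes.}
Fix a typical $\omega$. For $|\zeta|=1$ the real measure $\re(\zeta\nu_\omega)$ has the gap $(-r,r)$, because the class of test functions is closed under conjugation. For all but countably many $\zeta$, none of its masses vanishes. Let $s_\zeta(u)$ count its sign changes as in Lemma~\ref{lem:signs}.

The proportion of $\zeta$ for which $\re(\zeta m_j)$ and $\re(\zeta m_{j+1})$ have opposite signs is $\Delta(T_{t_j}\omega)/\pi$. By \eqref{eq:ergodic}, the average of $s_\zeta(u)$ over $\zeta$ is therefore
\[
 \frac{2u}{\pi\kappa}\int_{S_f}\Delta\,dx+o(u).
\]
Lemma~\ref{lem:signs} and Fatou's lemma show that the coefficient of $u$ is at least $4r=2\ell$. Thus
\begin{equation}\label{eq:angle}
 D\le\frac1\pi\int_{S_f}\Delta\,dx\le|S_f| ,
\end{equation}
which proves (i).

\medskip\noindent\textbf{Step 2: The case of equality.}
Suppose that $|S_f|=D$. Then $\Delta=\pi$ almost everywhere by \eqref{eq:angle}. Hence, for almost every $\omega$, we have $m_{j+1}/m_j<0$ for all $j$. On this invariant set of $\omega$, the number
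\[
 U_f(\omega)=(m_j/|m_j|)^2
\]
does not depend on $j$. The measure $\nu_{T_s\omega}$ has mass $e^{2\pi ics}m_j$ at $t_j-s$, so
\begin{equation}\label{eq:eigen}
 U_f(T_s\omega)=e^{2\pi i(a+b)s}\,U_f(\omega),\qquad s\in\R .
\end{equation}
The function $U_f$ is measurable and unimodular, so $\hat U_f(\gamma)\ne0$ for some $\gamma$. Then \eqref{eq:eigen} gives $\gamma_2=a+b$, and $\Lambda$ is symmetric.

\medskip\noindent\textbf{Step 3: The dimension.}
Let $|S|=D$, and let $f,g$ be nonzero elements of $\NN(\Lambda,S)$. By (i), both are nonzero almost everywhere on $S$. By \eqref{eq:eigen} and ergodicity, $U_f/U_g$ is constant. Since $U_f=(f/|f|)^2$ almost everywhere on $S$, the quotient $f/g$ has constant argument modulo $\pi$. Multiplying $f$ by a scalar, we may assume that $f/g$ is real. The same reasoning for $f+ig$ shows that $f/g+i$ has constant argument modulo $\pi$. Hence $f/g$ is constant, and (ii) follows. \qed

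\section{Noncompleteness above the critical measure}

In this section we prove Theorem~\ref{thm:main}(iii). We first show that $A_\omega(S)$ carries $\ell^2$ sequences with a spectral gap, and then assemble these into a function on $S$.

Passing to a subset, we may assume that $S$ is bounded. Choose $\varepsilon>0$ such that $I'=[a-2\varepsilon,b+2\varepsilon]$ satisfies $\kappa|I'|<|S|$. Let $\mathcal H$ be the space of $\varphi\in L^2(\R)$ with $\check\varphi$ supported in $I'$. Point evaluations on $\mathcal H$ have norm $|I'|^{1/2}$.

\medskip\noindent\textbf{Step 1: A dimension count.}
The restriction operators $\mathcal R_\omega:\mathcal H\to\ell^2(A_\omega(S))$ are uniformly bounded, by the Plancherel--P\'olya inequality. Let $W_\omega$ be the partial isometry in the polar decomposition of $\mathcal R_\omega$. Then $\Pi_\omega=1-W_\omega W_\omega^*$ is the orthogonal projection onto the complement of the range of $\mathcal R_\omega$. With $(e_t)$ the standard basis, put
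\[
 v_{\omega,t}=W_\omega^*e_t\in\mathcal H,\qquad\Pi_\omega(t',t)=\langle\Pi_\omega e_t,e_{t'}\rangle .
\]
These depend measurably on $\omega$, since $W_\omega^*$ is the strong limit of $\mathcal R_\omega^*(\mathcal R_\omega\mathcal R_\omega^*+\delta)^{-1/2}$ as $\delta\downarrow0$. Translation invariance of $\mathcal H$ gives
\[
 v_{\omega,t}(0)=v_{T_t\omega,0}(-t),\qquad\Pi_\omega(t',t)=\Pi_{T_t\omega}(t'-t,0).
\]
If $k_0$ is the reproducing kernel of $\mathcal H$ at $0$, then $\sum_t|v_{\omega,t}(0)|^2=\|W_\omega k_0\|^2\le|I'|$. Hence, by \eqref{eq:unfold},
\[
 \int_S\bigl(1-\Pi_x(0,0)\bigr)dx=\int_S\|v_{x,0}\|^2dx
 =\kappa\int_X\sum_{t\in A_\omega(S)}|v_{\omega,t}(0)|^2d\omega\le\kappa|I'|<|S| .
\]
So there are $\delta>0$ and a set $Y\subset S$ of positive measure on which $\Pi_x(0,0)>\delta$.

\medskip\noindent\textbf{Step 2: The annihilating function.}
Fix a Schwartz function $w$ with $w(0)=1$ and $\check w$ supported in $[-\varepsilon,\varepsilon]$. Replace $Y$ by a subset of positive measure and such small diameter that
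\[
 \sum_{t\in A_x(Y),\,t\ne0}|w(t)|<\delta,\qquad x\in Y .
\]
Define $f=0$ outside $S$, and
\[
 f(x)=\sum_{t'\in A_x(Y)}w(t')\,\Pi_x(t',0),\qquad x\in S .
\]
The entries of $\Pi_x$ have modulus at most one. Hence $f$ is bounded, and the term $t'=0$ ensures that $f\ne0$ on $Y$.

Take a Schwartz function $\varphi$ with $\check\varphi=1$ on $[a,b]$ and $\check\varphi$ supported in $[a-\varepsilon,b+\varepsilon]$. Then
\[
 \int\varphi\,d\mu_\omega=\sum_{t'\in A_\omega(Y)}\ \sum_{t\in A_\omega(S)}\Pi_\omega(t',t)\,w(t'-t)\varphi(t),
\]
and the double sum converges absolutely. Each inner sum vanishes, because $w(t'-\cdot)\varphi\in\mathcal H$ and $\Pi_\omega\mathcal R_\omega=0$. By Lemma~\ref{lem:duality}, $\hat f=0$ on $\Lambda$. \qed

\section{Noncompleteness of symmetric quasicrystals}

In this section we prove Theorem~\ref{thm:main}(iv). Fix a character $\chi$ of frequency $a+b$. We may replace $B$ by its interior.

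We will obtain $f$ from the residues of meromorphic functions $M_\omega$ with real poles of density $\ell$. Above the real axis, $M$ will have only frequencies greater than $b$. The reflection identity $M=\chi\overline M$ will then give only frequencies less than $a$ below the axis. We first construct a zero-free function $\psi$ with frequencies greater than $b$ whose argument nevertheless grows at the mean rate $2\pi b$. We then round this argument to a step function, whose jumps become the poles.

\subsection{A zero-free function}
For a function $F$ on $X$ we write $F_\omega(t)=F(T_t\omega)$. We use the same symbol for an analytic continuation in $t$.

\begin{lemma}\label{lem:psi}
Let $b\in\R$ and $\varepsilon>0$. There are an invariant Borel set $X_0\subset X$ of full measure, a Borel function $\psi$ on $X_0$ with $0<|\psi|\le1$, and a continuous function $u$ on $X$ of mean zero, with the following properties.
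\begin{enumerate}[(i)]
\item Each $u_\omega$ is analytic in $\im z>-3$, where $|u_\omega|\le\varepsilon$. For $\omega\in X_0$,
\[
 \psi_\omega(z)=\psi(\omega)\exp\Bigl(2\pi i\int_0^z(b+u_\omega(s))\,ds\Bigr).
\]
\item All frequencies of the bounded function $\omega\mapsto\psi_\omega(i)$ are greater than $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Polynomials on the circle.}
For each $n\ge1$ we fix four functions on the unit circle. An estimate is said to hold \emph{mostly} if it holds outside a set of normalized measure at most $2^{-n}$.

By Runge's theorem, $1/\zeta$ is a uniform limit of polynomials on any proper closed arc. Multiplying by $\zeta$, we get a polynomial $Q_n$ with
\[
 Q_n(0)=0,\qquad|Q_n-1|\le2^{-n}\ \text{ mostly}.
\]
By Weierstrass' theorem, there is a polynomial $H_n$ with
\[
 2\pi|Q_n-1|\le\re H_n\le2\pi|Q_n-1|+2^{-n}\quad\text{on the whole circle}.
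\]
Taking Fej\'er means of principal arguments, we get real trigonometric polynomials $g_n,h_n$ with $|g_n|,|h_n|\le\pi$ such that each of the estimates
\[
 |e^{ig_n(\zeta)}-\zeta|\le2^{-n},\qquad|e^{ih_n(\zeta)}-e^{i\im H_{n+1}(\zeta)}|\le2^{-n}
\]
holds mostly. Let $d_n\ge2$ bound the degrees of $g_n$ and $h_n$.

\medskip\noindent\textbf{Step 2: Approximating functions.}
Since $\Gamma_2$ is dense, we can choose characters $\xi_n$ with frequencies $\eta_n>0$ such that $d_n\eta_{n+1}\le\eta_n$. A further smallness condition on $\eta_n$ is imposed in Step 4. Next choose characters $\rho_n$ with frequencies $b_1>b_2>\dots>b$ such that $b_n-b\le\eta_{n+1}$. Put
\begin{gather*}
 s_n=g_n(\rho_n\overline{\rho_{n+1}})+h_n(\xi_{n+1}),\qquad V_n=is_nQ_n(\xi_n)-H_n(\xi_n),\\
 \psi_n=\rho_n\exp\bigl(V_1+\dots+V_{n-1}-H_n(\xi_n)\bigr).
\end{gather*}
The frequencies of $s_n$ lie in $[-\eta_n,\eta_n]$. Those of $Q_n(\xi_n)$ are at least $\eta_n$, because $Q_n(0)=0$. Hence $V_n$ has nonnegative frequencies, and $\psi_n$ has only frequencies $\ge b_n$. Since $s_n$ is real and $|s_n|\le2\pi$,
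\[
 \re V_n=\re\bigl(is_n(Q_n(\xi_n)-1)\bigr)-\re H_n(\xi_n)\le0 .
\]
Therefore $|\psi_n|\le1$.

\medskip\noindent\textbf{Step 3: Convergence almost everywhere.}
With $\zeta_n=\rho_n\overline{\rho_{n+1}}$, we have
\[
 \frac{\psi_{n+1}}{\psi_n}
 =\overline{\zeta_n}\,e^{ig_n(\zeta_n)}\cdot e^{i(h_n-\im H_{n+1})(\xi_{n+1})}\cdot e^{is_n(Q_n(\xi_n)-1)}\cdot e^{-\re H_{n+1}(\xi_{n+1})} .
\]
A nontrivial character of $X$ is uniformly distributed on the circle. So each of the four factors is $1+O(2^{-n})$ outside a set of measure at most $2^{-n}$, with an absolute implied constant. By the Borel--Cantelli lemma, the set $X_0$ on which $\psi_n$ converges to a nonzero limit $\psi$ has full measure.

\medskip\noindent\textbf{Step 4: Convergence along orbits.}
The trigonometric polynomials $V_n$ and $H_n(\xi_n)$ have frequencies in $[0,C_n\eta_n]$, and the moduli of their coefficients sum to at most $C_n$. Here $C_n$ depends only on the choices of Step 1. In $\im z\ge-3$, their derivatives along orbits are thus bounded by $2\pi C_n^2\eta_ne^{6\pi C_n\eta_n}$. We require $\eta_n$ to be so small that this is at most $2^{-n}\varepsilon$.

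Define $u$ by $2\pi i\,u_\omega=\sum_n(V_{n,\omega})'$. It is continuous, has mean zero, and satisfies the bound in (i). Moreover,
\[
 \psi_{n,\omega}'(z)/\psi_{n,\omega}(z)\to2\pi i\,(b+u_\omega(z))
\]
uniformly for $\omega\in X$ and $\im z\ge-3$. Integrating, we see that $X_0$ is invariant, that (i) holds, and that $\psi_{n,\omega}(i)\to\psi_\omega(i)$ boundedly on $X_0$. The function $\omega\mapsto\psi_{n,\omega}(i)$ has only frequencies $\ge b_n>b$. Dominated convergence now gives (ii).
\end{proof}

\subsection{Choice of the poles}
Fix $\ell'$ with $\ell<\ell'<|B|/\kappa$. There is $C_0$ such that, for every $\omega$, every interval $J$ contains at least $\ell'|J|-C_0$ points of $A_\omega(B)$. In particular, consecutive points of $A_\omega(B)$ are at most some fixed distance $L$ apart. Choose $\varepsilon>0$ so that $\ell_\pm=\ell\pm2\varepsilon$ satisfy $0<\ell_-<\ell_+<\ell'$, and apply Lemma~\ref{lem:psi}.

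Put $\Theta=\overline\chi\,\psi/\overline\psi$. For $\omega\in X_0$, write $\Theta(T_t\omega)=e^{2\pi i\Phi_\omega(t)}$ with $\Phi_\omega$ continuous and $\Phi_\omega(0)\in[0,1)$. Then
\begin{equation}\label{eq:phase}
 \Phi_\omega'=2b+2\re u_\omega-(a+b)=\ell+2\re u_\omega\in[\ell_-,\ell_+].
\end{equation}
Since $u$ has mean zero, $\Phi_\omega(t)/t\to\ell$ as $|t|\to\infty$.

\begin{lemma}\label{lem:round}
There are an invariant Borel set $X_1\subset X_0$ of full measure, a Borel set $S\subset B\cap X_1$ with $|S|=D$, and a bounded real Borel function $\sigma$ on $X_1$, such that the following holds for all $\omega\in X_1$.
\begin{enumerate}[(i)]
\item $N_\omega=\Phi_\omega+\sigma_\omega$ is an integer-valued step function, which jumps by $+1$ at each point of $A_\omega(S)$ and nowhere else.
\item $\bigl|\int_s^t\sigma_\omega\bigr|\le C\log(2+|t-s|)$ for all $s,t$, with $C$ independent of $\omega$.
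\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Nested blocks.}
Let $Z_0=\{\omega\in X_0:\Theta(\omega)=1\}$. An orbit visits $Z_0$ at the times when $\Phi_\omega$ is an integer. We construct Borel sets $Z_0\supset Z_1\supset\cdots$ by the standard marker argument \cite{KST}.

The first return map $T$ of $Z_k$ has no fixed points. Using a countable base of $X$, cover $Z_k$ by Borel subsets $O_1,O_2,\dots$ with $O_j\cap TO_j=\varnothing$. Put
\[
 O_j'=O_j\setminus\bigcup_{i<j}(TO_i'\cup T^{-1}O_i'),\qquad Z_{k+1}=\bigcup_jO_j' .
\]
Then $Z_{k+1}$ contains no two consecutive visits to $Z_k$, and it contains at least one of any three consecutive visits.

For a given $\omega$, a \emph{block of level $k$} is an interval $[y,y')$ between consecutive visits to $Z_k$. A block of level $k+1$ consists of two or three blocks of level $k$. Over a block of level $k$, the function $\Phi_\omega$ increases by an integer in $[2^k,3^k]$.

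\medskip\noindent\textbf{Step 2: Filling one block.}
Let $J=[y,y')$ be a block of level $k_0$, and let $n=\Phi_\omega(y')-\Phi_\omega(y)$. Then $n/\ell_+\le|J|\le n/\ell_-$. For large $k_0$, the block thus contains at least $n$ points of $A_\omega(B)$. To \emph{fill} $J$ is to select $n$ of them. Having done so, we put
\[
 \sigma_\omega(t)=\#\{\text{selected points in }[y,t]\}-\bigl(\Phi_\omega(t)-\Phi_\omega(y)\bigr),\qquad t\in J,
\]
and call $\int_J\sigma_\omega$ the \emph{weight} of the filling. Note that $|\sigma_\omega|\le3^{k_0}$.

Suppose we select the $n$ leftmost points. Then $[y,t]$ contains at least $\min\{n,\ell'(t-y)-C_0\}$ of them. So $\sigma_\omega\ge-C_0$ on $J$, and
\[
 \sigma_\omega(t)\ge(\ell'-\ell_+)(t-y)-C_0\quad\text{for }0\le t-y<n/\ell' .
\]
The weight is therefore at least $c_1n^2-c_2n$, for fixed $c_1,c_2>0$. Symmetrically, the $n$ rightmost points have weight at most $-c_1n^2+c_2n$.

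We can pass from the first filling to the second by repeatedly moving one selected point to the next point of $A_\omega(B)$, when that point is unselected. Each move changes the weight by at most $L$. Hence we can fix $k_0$ so large that \emph{every number in $[-4L,4L]$ is within $L$ of the weight of some filling}. From now on, blocks of level $k_0$ are called \emph{cells}.

\medskip\noindent\textbf{Step 3: Filling all cells.}
We proceed in stages $k\ge k_0$. After stage $k$, in each block of level $k$ all cells but the first will be filled, with total weight of modulus at most $L$. At stage $k_0$ there is nothing to do.

Consider a block of level $k+1$. If it has a third sub-block, fill the first cell of that sub-block with a weight of modulus at most $L$. The total weight of the filled cells in the block now has modulus at most $4L$. By Step 2, we can fill the first cell of the second sub-block so that the total has modulus at most $L$. This completes the stage, and every weight used has modulus at most $5L$. We always take the lexicographically first admissible filling, so the choices are Borel and commute with the flow.

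A cell stays unfilled only if its left endpoint is a visit to $\bigcap_kZ_k$. Visits to $Z_k$ are at least $2^k/\ell_+$ apart, so the set of $\omega$ visiting $Z_k$ during $[0,1]$ has measure $O(2^{-k})$. Thus the orbits meeting $\bigcap_kZ_k$ form a null set. Remove it from $X_0$ to get $X_1$, and let $S$ consist of the points $T_t\omega$ with $\omega\in X_1$ and $t$ selected.

Property (i) holds by construction. It shows that $A_\omega(S)$ has density $\ell$, so $|S|=\kappa\ell=D$ by \eqref{eq:ergodic}. Finally, the integral of $\sigma_\omega$ over any block of level at least $k_0$ has modulus at most $6L$. An interval $[s,t]$ is the union of the maximal such blocks it contains and of parts of at most two cells. There are at most four maximal blocks of each level, and only $O(\log(2+|t-s|))$ levels occur. This gives (ii).
\end{proof}

\subsection{A meromorphic function}
For $\omega\in X_1$ and $\im z>0$, define
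\[
 K_\omega(z)=\int_{-\infty}^\infty\frac{\sigma_\omega(s)}{s-z}\,ds,\qquad M_\omega(z)=\psi_\omega(z)e^{K_\omega(z)} .
\]
Integration by parts and Lemma~\ref{lem:round}(ii) show that the improper integral converges at both ends. They also show that its truncations at $z=i$ are bounded uniformly in $\omega$. We have
\begin{equation}\label{eq:equiv}
 M_{T_t\omega}(z)=M_\omega(z+t),\qquad t\in\R .
\end{equation}

\begin{lemma}\label{lem:M}
Each $M_\omega$ continues meromorphically to $\im z>-\frac32$, and the following statements hold.
\begin{enumerate}[(i)]
\item The poles are simple and are exactly the points of $A_\omega(S)$. For $|\im z|\le1$,
\[
 |M_\omega(z)|\le C\bigl(1+\operatorname{dist}(z,A_\omega(S))^{-1}\bigr),
\]
with $C$ independent of $\omega$.
\item All frequencies of $\omega\mapsto M_\omega(i)$ are greater than $b$.
\item All frequencies of $\omega\mapsto M_\omega(-i)$ are less than $a$.
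\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:equiv}, it is enough to study the continuation in the disc $|z|<\frac32$. The part of $K_\omega$ coming from $|s|>2$ is analytic and uniformly bounded there, again by Lemma~\ref{lem:round}(ii). On $[-2,2]$, with $P=A_\omega(S)\cap(-2,2]$, write
\[
 \sigma_\omega=\bigl(N_\omega(-2)-\Phi_\omega\bigr)+\sum_{q\in P}\mathbf 1_{[q,2]} .
\]
By \eqref{eq:phase}, $\Phi_\omega$ extends analytically to $|z|\le2$, with derivative $\ell+u_\omega(z)+\overline{u_\omega(\bar z)}$. So the first term is analytic and uniformly bounded on this disc. In its Cauchy integral we may replace $[-2,2]$ by the lower semicircle, which gives a uniformly bounded analytic continuation to $|z|<\frac32$. The remaining integrals are explicit, and we obtain
\[
 M_\omega(z)=\psi_\omega(z)\,e^{R_\omega(z)}\prod_{q\in P}\frac{2-z}{q-z},
\]
with $R_\omega$ analytic and uniformly bounded in $|z|<\frac32$. The function $\psi_\omega$ is zero-free and uniformly bounded there, and $A_\omega(S)$ is uniformly discrete. This proves (i).

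If $\gamma_2<0$, the Fourier coefficient of the bounded function $\omega\mapsto K_\omega(i)$ at $\gamma$ is
\[
 \hat\sigma(\gamma)\lim_{R\to\infty}\int_{-R}^R\frac{e^{2\pi i\gamma_2s}}{s-i}\,ds=0 .
\]
By Parseval's identity, each frequency of a product of two bounded functions is a sum of frequencies of the factors. Hence $e^{K_\omega(i)}$ has nonnegative frequencies, and (ii) follows from Lemma~\ref{lem:psi}(ii).

Finally, $\im K_\omega$ is $\pi$ times the Poisson integral of $\sigma_\omega$. For real $t\notin A_\omega(S)$ this gives
\[
 \frac{M_\omega(t)}{\overline{M_\omega(t)}}=\chi_\omega(t)\,e^{2\pi i\Phi_\omega(t)}e^{2\pi i\sigma_\omega(t)}=\chi_\omega(t),
\]
because $N_\omega(t)\in\Z$. By analytic continuation, $M_\omega(z)=\chi_\omega(z)\overline{M_\omega(\bar z)}$ for $|\im z|<\frac32$. In particular,
\[
 M_\omega(-i)=e^{2\pi(a+b)}\chi(\omega)\overline{M_\omega(i)} .
\]
By (ii), the frequencies of this function are less than $(a+b)-b=a$.
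\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iv)}
Define $f=0$ outside $S$, and
\[
 f(x)=\lim_{y\downarrow0}iy\,M_x(iy),\qquad x\in S .
\]
This is the residue of $M_x$ at the origin. By Lemma~\ref{lem:M}(i), $f$ is bounded and vanishes nowhere on $S$. By \eqref{eq:equiv}, the mass of $\mu_\omega$ at $t\in A_\omega(S)$ is the residue of $M_\omega$ at $t$.

Let $\varphi(z)=e^{-\pi z^2}$. Integrate $\varphi M_\omega$ around long rectangles with horizontal sides on $\im z=\pm1$ and vertical sides at a fixed distance from the poles. In the limit we get
\[
 2\pi i\,F_\varphi(\omega)=\int_\R\varphi(t-i)M_{T_t\omega}(-i)\,dt-\int_\R\varphi(t+i)M_{T_t\omega}(i)\,dt .
\]
By Lemma~\ref{lem:M} and Fubini's theorem, the right-hand side has no frequency in $[a,b]$. Since $\check\varphi$ has no zeros, Lemma~\ref{lem:duality} gives $\hat f(\gamma_1)=0$ whenever $\gamma_2\in[a,b]$. Thus $f$ is a nonzero bounded element of $\NN(\Lambda,S)$, where $S\subset B$ and $|S|=D$. \qed

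\subsection{A remark on a problem of Helson}\label{sec:helson}
Take $b=0$ in Lemma~\ref{lem:psi}. Then $\psi$ belongs to the space $H^2_0(X)$ of functions in $L^2(X)$ with only positive frequencies. For $\omega\in X_0$, the function $\psi_\omega$ is bounded and zero-free in the upper half-plane, being a limit of the $\psi_{n,\omega}$, and it is analytic across $\R$. The series defining $u_\omega$ converges uniformly and its terms have positive frequencies, so $u_\omega(iy)\to0$ and $\log|\psi_\omega(iy)|=o(y)$ as $y\to\infty$. Hence $\psi_\omega$ is outer.

By the criterion in \cite[Lemma 1]{Tanaka}, such a $\psi$ generates $H_0^2(X)$ as an invariant subspace. Helson asked whether a single generator exists, and the main theorem of \cite{Tanaka} asserts that it does not. That assertion is incompatible with Lemma~\ref{lem:psi}. We have not located the step of \cite{Tanaka} responsible for the discrepancy. None of our proofs uses \cite{Tanaka}, and we have given the construction of $\psi$ in full so that it can be checked directly.

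\end{document}
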